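\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\widehat{\mathbb{F}}_m}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ybar}{\overline{Y}_m}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A coupling proof of the functional central limit theorem for the empirical distribution function of high-dimensional Gaussian vector components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
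\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Delattre and Roquain on the empirical distribution function (e.d.f.) of a Gaussian vector whose correlation matrix depends on the dimension and is not too far from the identity. Once the coordinates are suitably ordered, they can be coupled with an i.i.d.\ sample in such a way that most of them are left unchanged. A variance computation then shows that the two empirical processes are uniformly close, up to an explicit linear term, and the result follows from Donsker's theorem. The argument needs no martingale central limit theorem and no fourth moment of the empirical process. It covers both sets of assumptions of the original theorem at once, under a weaker condition.

\medskip
\noindent\textbf{AMS subject classifications:} Primary 60F17; secondary 62G30.

\noindent\textbf{Keywords:} empirical distribution function, functional central limit theorem, Gaussian triangular arrays, maximal coupling, pivoted Cholesky decomposition.
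\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

When many hypotheses are tested by the procedure of \cite{BH1995}, the proportion of false discoveries is a smooth functional of empirical distribution functions (e.d.f.'s) of $p$-values, see \cite{Neu2008}. Its fluctuations are therefore governed by functional central limit theorems for e.d.f.'s. For stationary Gaussian sequences, such theorems are due to \cite{DT1989} and \cite{CM1996}. High-dimensional data, however, seldom come with a natural order of the variables. \cite{DR2016} obtained a theorem which requires no stationarity and whose assumptions only involve sums of powers of the correlations. The purpose of the present paper is to give a simpler proof of that theorem.

\subsection{Presentation of the main result}\label{sec:setting}

For each $m\geq 1$, let $Y=(Y_1,\dots,Y_m)$ be a centered Gaussian vector whose covariance matrix $\Gamma=\Gamma^{(m)}$, possibly singular, has unit diagonal. Throughout, $Z$ is a $\N(0,1)$ variable, $\phi$ is its density and $\Phi(z)=\mathbb{P}(Z\geq z)$ is its \emph{upper} tail function. Put
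\[
\G(t)=\frac1m\sum_{i=1}^m\ind{\Phi(Y_i)\leq t},\qquad
\gamma_m=\frac1{m^2}\sum_{i\neq j}\Gamma_{i,j},\qquad
r_m=\big(m^{-1}+|\gamma_m|\big)^{-1/2},
\]
and let $I(t)=t$ on $[0,1]$. The theorem of Delattre and Roquain involves the following conditions, in which $m\to\infty$ and $\eps_0$ stands for some positive number:
\begin{align}
&r_m^{2}\,m^{-2}\textstyle\sum_{i\neq j}\Gamma_{i,j}^2\to0;\label{VSO}\tag{vanish-secondorder}\\
&r_m^{4+\eps_0}\,m^{-2}\textstyle\sum_{i\neq j}\Gamma_{i,j}^4\to0;\label{H1}\tag{$H_1$}\\
&m\gamma_m\to\theta\in[-1,+\infty];\label{H2}\tag{$H_2$}\\
&r_m^{2+\eps_0}\,m^{-2}\textstyle\sum_{i\neq j}\Gamma_{i,j}^2\to0;\label{H3}\tag{$H_3$}\\
&m\gamma_m^{1+\eps_0}\to+\infty.\label{H4}\tag{$H_4$}
\end{align}
It states that $r_m(\G-I)$ converges weakly to a continuous Gaussian process, either under \{\eqref{VSO}, \eqref{H1}, \eqref{H2}\} or under \{\eqref{H3}, \eqref{H4}\}. We prove this convergence under \eqref{H2} and
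\begin{equation}\label{LM}\tag{log-margin}
(1+\log r_m)^8\,r_m^2\,m^{-2}\textstyle\sum_{i\neq j}\Gamma_{i,j}^2\to0,
\end{equation}
two conditions which follow from either set.

The idea is as follows. Reveal first the mean $\Ybar=m^{-1}\sum_iY_i$, and then the coordinates one by one, always choosing the one which is least predictable from the past. A trace inequality shows that the conditional law of most coordinates is then close to $\N(0,1)$. Hence $Y_i$ can be coupled with a variable $\xi_i$ which is exactly $\N(0,1)$ given the past and which is usually \emph{equal} to $Y_i$. Equality is what matters: it makes the error small at all scales in $t$ simultaneously, so that second moments are enough to bound its supremum.

\subsection{Relation to existing literature}

The proof of \cite{DR2016}, which is the only one we know in this generality, treats finite dimensional laws and tightness separately. The former rely on a stable martingale central limit theorem, a perturbation argument for small eigenvalues and an augmented covariance matrix. The latter relies on the Kibble--Slepian formula, on $L^4$ bounds for Hermite polynomials, on a case-by-case estimate of a fourfold sum and on a tailor-made tightness criterion, with a separate computation for the second set of assumptions. None of these steps is needed here. Beyond textbook facts, we only use Donsker's theorem and Mehler's bivariate formula.

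We do keep three ideas from that paper: removing the linear Hermite term, placing $\Ybar$ at the start of the filtration, and splitting the sum into a martingale and a compensator. In particular, our bound on the compensator is a variant of their Lemma~A.1, freed from its eigenvalue assumption. (Numbers refer to the arXiv version.)

The other ingredients are classical as well. Successive maximal couplings with independent variables appear in \cite{Ber1979} and \cite{Mar1996}, and coupling was applied to mixing empirical processes by \cite{DMR1995}. Our ordering is that of the Cholesky algorithm with diagonal pivoting \citep{Hig1990}, used in the spirit of restricted invertibility \citep{BT1987}. The dyadic bound is the Rademacher--Menshov argument. Second-moment chaining combined with monotonicity is used for Gaussian e.d.f.'s by \cite{DT1989}, and by \cite{Hou2019} for a uniform law of large numbers under general dependence. Finally, \cite{DR2011} handled the equi-correlated case by a reduction to an i.i.d.\ sample, which that model provides explicitly. Our contribution is to build such a sample for a general $\Gamma$, with the error bound of Proposition~\ref{prop:coupling}.

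\subsection{Organization of the paper}

Section~\ref{sec:prel} compares the assumptions and recalls Mehler's formula. The theorem is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. The ordering and the coupling are constructed in Appendix~\ref{sec:tech}.

\section{Preliminaries: assumptions and Mehler's formula}\label{sec:prel}

Let $\|\cdot\|_F$ be the Frobenius norm and $I_m$ the identity matrix, and set
\[
\Delta=\|\Gamma-I_m\|_F=\Big(\sum_{i\neq j}\Gamma_{i,j}^2\Big)^{1/2},\qquad \eta_m=r_m\Delta/m .
\]
Thus \eqref{LM} reads $(1+\log r_m)^4\eta_m\to0$. Since $|\gamma_m|\leq1-1/m$, we have $1\leq r_m\leq\sqrt m$. By the Cauchy--Schwarz inequality, $|\gamma_m|\leq\Delta/m\leq\eta_m$, so $r_m\to\infty$ under \eqref{LM}.

\begin{lemma}\label{lem:assumptions}
Each of \eqref{H1} and \eqref{H3} implies \eqref{LM}, and \eqref{H4} implies \eqref{H2} with $\theta=+\infty$.
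\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
$r_m^{2+\eps_0/2}m^{-2}\Delta^2\leq\big(r_m^{4+\eps_0}m^{-2}\sum_{i\neq j}\Gamma_{i,j}^4\big)^{1/2}$.
Hence \eqref{H1} implies \eqref{H3} with $\eps_0/2$. Next, \eqref{H3} implies \eqref{LM} because $r^{-\eps_0}(1+\log r)^8$ is bounded on $[1,\infty)$. Under \eqref{H4}, we have $0<\gamma_m\leq1$ for large $m$, so $m\gamma_m\geq m\gamma_m^{1+\eps_0}\to\infty$.
\end{proof}

Let $H_\ell$, $\ell\geq0$, be the Hermite polynomials, so that the $H_\ell/\sqrt{\ell!}$ form an orthonormal basis of $L^2(\N(0,1))$. Let $(W,W')$ be a Gaussian pair with $\N(0,1)$ marginals and correlation $\rho$. Mehler's formula (see, e.g., \citealp{Foa1981}) states that $\E[H_\ell(W)H_{\ell'}(W')]=\ell!\,\rho^\ell\,\ind{\ell=\ell'}$ and that, if $|\rho|<1$, the conditional density of $W'$ given $W$ is
\[
p(x)=\phi(x)\sum_{\ell\geq0}\rho^\ell H_\ell(W)H_\ell(x)/\ell!\,.
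\]
This is the density of $\N(\rho W,1-\rho^2)$, and Parseval's identity gives
\begin{equation}\label{eq:chi2}
\E\int(p/\phi-1)^2\phi=\sum_{\ell\geq1}\rho^{2\ell}=\frac{\rho^2}{1-\rho^2}.
\end{equation}
For a measurable $f:\R\to\R^d$, write $\|f\|_q=(\E|f(Z)|^q)^{1/q}$, where $|\cdot|$ is the Euclidean norm. If $\|f\|_2<\infty$ and $\E f(Z)=\E[Zf(Z)]=0$, the Hermite expansion of each coordinate of $f$ starts at $\ell=2$. Therefore, for every $\rho\in[-1,1]$,
\begin{equation}\label{eq:rank2}
\big|\E\langle f(W),f(W')\rangle\big|\leq\rho^2\|f\|_2^2 .
\end{equation}

\section{Main result}\label{sec:main}

\subsection{Statement}

Let $c_1(t)=\E[Z\,\ind{\Phi(Z)\leq t}]=\phi(\Phi^{-1}(t))$. This function is continuous on $[0,1]$ and vanishes at $0$ and $1$. Define
\[
K(t,s)=\frac{1}{1+|\theta|}(t\wedge s-ts)+\frac{\theta}{1+|\theta|}\,c_1(t)c_1(s),
\]
the two fractions being read as $0$ and $1$ when $\theta=+\infty$.

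\begin{theorem}\label{thm:main}
Assume \eqref{LM} and \eqref{H2}. Then, in the Skorokhod space $D(0,1)$,
\[
r_m(\G-I)\leadsto\Z\quad\mbox{as }m\to\infty,
\]
where $\Z$ is a continuous centered Gaussian process with covariance function $K$. In particular, this holds under $\{$\eqref{VSO}, \eqref{H1}, \eqref{H2}$\}$ and under $\{$\eqref{H3}, \eqref{H4}$\}$.
\end{theorem}

The last sentence is Theorem~3.1 of \cite{DR2016}. It follows from the first part by Lemma~\ref{lem:assumptions}. Those authors suspected that \eqref{VSO} and \eqref{H2} alone are sufficient. We do not settle this point, since a logarithmic factor remains in \eqref{LM}.

\subsection{Example}

The new assumptions are strictly weaker than the original ones. Take the alternate equi-correlation $\Gamma_{i,j}=(-1)^{i+j}\rho_m$, $i\neq j$, with $\rho_m=m^{-1/2}(\log m)^{-5}$ for $m\geq3$. Then $|m\gamma_m|\leq\rho_m$, so that $\theta=0$ and $r_m\sim\sqrt m$, while $\eta_m\sim(\log m)^{-5}$. Both \eqref{H1} and \eqref{H3} fail, but \eqref{LM} holds. Hence $\sqrt m(\G-I)$ converges to a Brownian bridge.

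\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A related result and additional notation}

The proof rests on the following non-asymptotic bound, established in Section~\ref{sec:proofprop}. Note that it does not depend on $d$.

\begin{proposition}\label{prop:coupling}
Let $\Gamma$ be any $m\times m$ correlation matrix. On an extension of the probability space, there are i.i.d.\ $\N(0,1)$ variables $\xi_1,\dots,\xi_m$, independent of $\Ybar$, with the following property. For every $d\geq1$ and every $f:\R\to\R^d$ such that $\|f\|_4<\infty$ and $\E f(Z)=\E[Zf(Z)]=0$,
\begin{equation}\label{eq:main}
\bigg(\E\Big|\sum_{i=1}^m\big(f(Y_i)-f(\xi_i)\big)\Big|^2\bigg)^{1/2}\leq\Big(\Delta+8\,(m+m^{3/2}\Delta)^{1/4}\Big)\|f\|_4 .
\end{equation}
\end{proposition}

Since $r_m\leq\sqrt m$, the right-hand side of \eqref{eq:main} multiplied by $r_m/m$ is at most $\kappa_m\|f\|_4$, where
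\[
\kappa_m=\eta_m+8\,(m^{-1}+\eta_m)^{1/4}.
\]
Let $h_t(x)=\ind{\Phi(x)\leq t}-t-c_1(t)x$ and $X_m=r_m(\G-I)$. We compare the two processes
\[
X_m(t)=\frac{r_m}{m}\sum_{i=1}^mh_t(Y_i)+c_1(t)\,r_m\Ybar
\quad\mbox{and}\quad
X'_m(t)=\frac{r_m}{m}\sum_{i=1}^mh_t(\xi_i)+c_1(t)\,r_m\Ybar .
\]
It suffices to show that $X'_m\leadsto\Z$ and that $D_m=X_m-X'_m$ tends to $0$ uniformly, in probability.

\subsection{Convergence of $X'_m$}\label{sec:iid}

Donsker's theorem states that the empirical process of i.i.d.\ uniform variables converges in $D(0,1)$ to a Brownian bridge \citep[Theorem~16.4]{Bil1968}. The process $A_m(t)=m^{-1/2}\sum_ih_t(\xi_i)$ is the empirical process of the $\Phi(\xi_i)$'s, minus the continuous function $c_1$ times a $\N(0,1)$ variable. It is thus tight, with continuous limit points. By the multivariate central limit theorem, it converges to a continuous centered Gaussian process with covariance
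\[
\E[h_t(Z)h_s(Z)]=t\wedge s-ts-c_1(t)c_1(s).
\]
Now $X'_m=(r_m/\sqrt m)A_m+c_1\,r_m\Ybar$, where $\Ybar$ is centered Gaussian and independent of $A_m$. By \eqref{H2},
\[
\frac{r_m^2}{m}=\frac1{1+|m\gamma_m|}\to\frac1{1+|\theta|},\qquad
\var(r_m\Ybar)=\frac{1+m\gamma_m}{1+|m\gamma_m|}\to\frac{1+\theta}{1+|\theta|},
\]
the limits being $0$ and $1$ if $\theta=+\infty$. Adding the two covariances gives $K$, so $X'_m\leadsto\Z$.

\subsection{Uniform convergence of $D_m$}

Fix $\ell\geq1$ and let $f=(h_{k2^{-\ell}}-h_{(k-1)2^{-\ell}})_{1\leq k\leq2^\ell}$. We can write
\[
f(x)=g(x)-\E g(Z)-x\,\E[Zg(Z)],\qquad g(x)=\big(\ind{(k-1)2^{-\ell}<\Phi(x)\leq k2^{-\ell}}\big)_{1\leq k\leq 2^\ell}.
\]
Hence $\E f(Z)=\E[Zf(Z)]=0$. As $|g|\equiv1$, we also have $|f(x)|\leq2+|x|$, so $\|f\|_4\leq4$. The coordinates of $(r_m/m)\sum_i(f(Y_i)-f(\xi_i))$ are the increments of $D_m$ over the dyadic intervals of length $2^{-\ell}$. Bounding their maximum by their Euclidean norm, we get from Proposition~\ref{prop:coupling}
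\[
\E\max_{1\leq k\leq2^\ell}\big|D_m(k2^{-\ell})-D_m((k-1)2^{-\ell})\big|\leq4\kappa_m .
\]
Let $L=\lceil2\log_2r_m\rceil$, $\delta=2^{-L}\leq r_m^{-2}$ and $T=\{0,\delta,2\delta,\dots,1\}$. For $t\in T\setminus\{0,1\}$, the interval $(0,t]$ is a disjoint union of dyadic intervals, at most one of each length $2^{-1},\dots,2^{-L}$. Since $D_m(0)=D_m(1)=0$,
\begin{equation}\label{eq:grid}
\E\max_{t\in T}|D_m(t)|\leq4L\kappa_m\to0,
\end{equation}
because $L^4\eta_m\to0$ by \eqref{LM} and $L^4/m\to0$.

Finally, if $u\leq t\leq v$ with $u,v$ consecutive points of $T$, the monotonicity of $\G$ gives $X_m(u)-r_m\delta\leq X_m(t)\leq X_m(v)+r_m\delta$. Therefore
\[
\sup_{t\in[0,1]}|D_m(t)|\leq\max_{t\in T}|D_m(t)|+r_m^{-1}+\sup_{|t-s|\leq\delta}|X'_m(t)-X'_m(s)| .
\]
The first term tends to $0$ in probability by \eqref{eq:grid}, and $r_m^{-1}\to0$. The third term tends to $0$ in probability because $\delta\to0$ and $X'_m$ converges to a continuous process. This proves Theorem~\ref{thm:main}, given Proposition~\ref{prop:coupling}.

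\subsection{Proof of Proposition~\ref{prop:coupling}}\label{sec:proofprop}

Define
\begin{equation}\label{eq:V}
V_i=\E(Y_i\mid\Ybar,Y_1,\dots,Y_{i-1}),\qquad\sigma_i=(\var V_i)^{1/2}\in[0,1],\qquad S=\sum_{i=1}^m\sigma_i .
\end{equation}
The statement is invariant under permutations of the coordinates. By Lemma~\ref{lem:order}, we may thus assume that $S\leq2(m+m^{3/2}\Delta)^{1/2}$. Take the variables $\xi_i$ and the filtration $(\F_i)$ of Lemma~\ref{lem:couple}. Each $\xi_i$ is $\N(0,1)$ and independent of $\F_{i-1}$, so $\Ybar,\xi_1,\dots,\xi_m$ are independent. Put $q_i=\E(f(Y_i)\mid\F_{i-1})$ and write
\[
\sum_{i=1}^m\big(f(Y_i)-f(\xi_i)\big)=M+Q,\qquad M=\sum_{i=1}^m\big(f(Y_i)-f(\xi_i)-q_i\big),\qquad Q=\sum_{i=1}^mq_i .
\]

\paragraph{The martingale}
Since $\E(f(\xi_i)\mid\F_{i-1})=0$, the $i$-th term of $M$ is $f(Y_i)-f(\xi_i)$ minus its conditional expectation given $\F_{i-1}$. These terms are orthogonal, so \eqref{eq:onestep} yields
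\begin{equation}\label{eq:M}
\E|M|^2\leq\sum_{i=1}^m\E|f(Y_i)-f(\xi_i)|^2\leq6S\,\|f\|_4^2 .
\end{equation}

\paragraph{The compensator}
Let $G,G'$ be independent $\N(0,1)$ variables, independent of $Y$, and set $W_i=V_i+(1-\sigma_i^2)^{1/2}G$ and $W'_j=V_j+(1-\sigma_j^2)^{1/2}G'$. Given $Y$, the vectors $f(W_i)$ and $f(W'_j)$ are independent with means $q_i$ and $q_j$. Hence $\E\langle q_i,q_j\rangle=\E\langle f(W_i),f(W'_j)\rangle$ for all $i,j$, including $i=j$. The pair $(W_i,W'_j)$ is Gaussian with $\N(0,1)$ marginals and correlation $\Lambda_{i,j}=\cov(V_i,V_j)$. By \eqref{eq:rank2},
\begin{equation}\label{eq:Q}
\E|Q|^2\leq\|\Lambda\|_F^2\,\|f\|_2^2 .
\end{equation}
The innovations $\zeta_j=Y_j-V_j$ are orthogonal, with variances $1-\sigma_j^2\leq1$. By Bessel's inequality, the matrix $B_{i,j}=\cov(V_i,\zeta_j)$ satisfies $\sum_jB_{i,j}^2\leq\sigma_i^2\leq\sigma_i$, whence $\|B\|_F\leq\sqrt S$. Taking covariances in $Y=V+\zeta$ gives
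\[
\Lambda=(\Gamma-I_m)+\diag(\sigma_1^2,\dots,\sigma_m^2)-B-B^T,\qquad\mbox{so that}\qquad\|\Lambda\|_F\leq\Delta+3\sqrt S .
\]
Together with \eqref{eq:M} and \eqref{eq:Q}, this bounds the left-hand side of \eqref{eq:main} by $\big(\Delta+(3+\sqrt6)\sqrt S\big)\|f\|_4$. We conclude since $(3+\sqrt6)\sqrt2<8$.\qed

\appendix

\section{Technical results: ordering and coupling}\label{sec:tech}

We use the notation \eqref{eq:V}.

\begin{lemma}\label{lem:order}
After a suitable deterministic permutation of the coordinates, $S\leq2(m+m^{3/2}\Delta)^{1/2}$.
\end{lemma}

\begin{proof}
Suppose that $Y_1,\dots,Y_{i-1}$ have been chosen. Let $C$ be the covariance matrix of the vector $\E(Y\mid\Ybar,Y_1,\dots,Y_{i-1})$. This vector is a linear function of $i$ variables, so $C$ has rank at most $i$. Moreover $\Gamma-C$, the conditional covariance matrix, is positive semidefinite. If $\Pi$ is the orthogonal projection onto the range of $C$, then
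\[
\tr C=\tr(\Pi C)\leq\tr(\Pi\Gamma)=\tr\Pi+\tr\big(\Pi(\Gamma-I_m)\big)\leq i+\sqrt i\,\Delta .
\]
The first $i-1$ diagonal entries of $C$ equal $1$, so the other $m-i+1$ add up to at most $1+\sqrt m\,\Delta$. Choose as $Y_i$ a remaining coordinate with the smallest diagonal entry. Then
\[
\sigma_i^2\leq\frac{1+\sqrt m\,\Delta}{m-i+1},
\]
and the result follows from $\sum_{k=1}^mk^{-1/2}\leq2\sqrt m$.
\end{proof}

\begin{remark}
The order matters. Let $Y_1=Z_1$ and $Y_i=aZ_i+(1-a^2)^{1/2}Z_{i-1}$ for $i\geq2$, with $Z_i$ i.i.d.\ $\N(0,1)$ and $a=m^{-1/2}$. Then $\Delta\leq2$, yet in the natural order $\sigma_i^2\geq1-1/m$ for all $i\geq2$.
\end{remark}

\begin{lemma}\label{lem:couple}
On an extension of the probability space, there are a filtration $(\F_i)_{0\leq i\leq m}$ and variables $\xi_1,\dots,\xi_m$ such that $\Ybar$ is $\F_0$-measurable and, for each $i\geq1$,
\begin{itemize}
\item[(i)] $Y_i$ and $\xi_i$ are $\F_i$-measurable, and their laws given $\F_{i-1}$ are $\N(V_i,1-\sigma_i^2)$ and $\N(0,1)$;
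\item[(ii)] for every $d\geq1$ and every measurable $f:\R\to\R^d$ with $\|f\|_4<\infty$,
\begin{equation}\label{eq:onestep}
\E|f(Y_i)-f(\xi_i)|^2\leq6\,\sigma_i\,\|f\|_4^2 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_i,U'_i$, $1\leq i\leq m$, be i.i.d.\ uniform variables on $(0,1)$, independent of $Y$. Let $\F_i$ be generated by $\Ybar$ and the $(Y_j,U_j,U'_j)$, $j\leq i$. The conditional law of $Y_i$ is then as stated.

If $\sigma_i^2>1/2$, put $\xi_i=\Phi^{-1}(U_i)$. The left-hand side of \eqref{eq:onestep} is at most $4\|f\|_2^2\leq6\sigma_i\|f\|_4^2$.

If $\sigma_i^2\leq1/2$, let $p_i$ be the density of $\N(V_i,1-\sigma_i^2)$. On the event $E_i=\{U_i\,p_i(Y_i)\leq\phi(Y_i)\}$, put $\xi_i=Y_i$. Outside $E_i$, let $\xi_i$ be the $U'_i$-quantile of the density proportional to $(\phi-p_i)_+$. Given $\F_{i-1}$, the common value on $E_i$ has sub-probability density $p_i\wedge\phi$. Outside $E_i$, the variables $Y_i$ and $\xi_i$ have sub-probability densities $(p_i-\phi)_+$ and $(\phi-p_i)_+$, since these two functions have the same integral. Thus $\xi_i$ has conditional density $\phi$. Moreover, by the Cauchy--Schwarz inequality and \eqref{eq:chi2} with $\rho=\sigma_i$,
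\begin{align*}
\E|f(Y_i)-f(\xi_i)|^2&\leq2\,\E\big[(|f(Y_i)|^2+|f(\xi_i)|^2)\mathbf{1}_{E_i^c}\big]=2\,\E\int|f|^2\,|p_i/\phi-1|\,\phi\\
&\leq2\,\|f\|_4^2\,\frac{\sigma_i}{(1-\sigma_i^2)^{1/2}}\leq6\,\sigma_i\,\|f\|_4^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
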